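\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bfe}{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf A sharp energy bound for charged bubbles of nothing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lu, Roy, Wang and Wu found that, for $p\le4$, a static Kaluza-Klein bubble with D$p$-brane flux is a local minimum of the mass in a finite dimensional family of spherical, time symmetric initial data. We prove a nonlinear energy bound for all maximal bubble data of type II supergravity that are invariant along the $p$ brane directions. No transverse symmetry is assumed, all bosonic fields may be excited, and the bubble may have any number of components. The bound is an explicit function of the flux, the circle length and a conformally invariant radius of the bubble. The only smooth data that saturate it are the static bubbles. For $p\le4$ and subcritical flux, the small static bubble is therefore the unique state of least energy among all bubbles whose radius does not exceed that of the large static one. The mass of the large one is the exact top of the barrier that protects it. We also work out what this implies for bubbles formed by closed string tachyon condensation, and extend the bound to M-branes and topological stars.
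\end{abstract}

\section{Introduction}

Witten's bubble of nothing \cite{Witten} showed that the positive energy theorem fails in Kaluza-Klein (KK) theory when the circle can shrink in the interior. Such bubbles can in fact have arbitrarily negative energy \cite{BH}. A static bubble can therefore be at best metastable. To show that it is, one must find an energy barrier around it in every direction of the space of initial data.

This question matters in string theory because Horowitz \cite{Horowitz} argued that a winding tachyon can turn a black brane into a bubble threaded by flux. Lu, Roy, Wang and Wu \cite{LRWW} studied this for D$p$-branes of charge $Q$ on a circle of length $L$. For $p\le4$ and $0<Q/L^{7-p}<C_{\max}$ they found two static bubbles. In their family of initial data the small one is a local minimum of the mass and the large one is a local maximum. That family is spherical and time symmetric, and has one free parameter at fixed $Q$ and $L$ (two in a variant that they mention). It cannot exclude other directions in which the mass decreases, or in which the barrier is lower.

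Later work has approached the problem from three sides. Linear perturbations have been studied through the relation to black branes \cite{SL,HKL} and, for the five dimensional bubbles called topological stars \cite{BaH}, directly \cite{Bena,GG}. At the nonlinear level, Stotyn and Mann \cite{SM} used special families of data, and Dima, Melis and Pani \cite{DMP} evolved topological stars numerically in spherical symmetry. Finally, there are lower bounds on the mass of four dimensional slices of nonnegative scalar curvature. Alaee, Khuri and Kunduri \cite{AKK} proved a sharp one under an additional axial symmetry, and \cite{Dirac} bounds negative mass by a Dirac capacity. These bounds do not involve the flux, which is what creates the local minimum. We know of no earlier nonlinear proof that the barrier exists for non-spherical data.

Here we prove that all maximal bubble data of type II supergravity that are invariant along the brane directions satisfy
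\begin{equation}\label{main}
E\ \ge\ \cE(a)\equiv\max_{y>0,\ \theta\ge0}\Big\{(k+1)\big(2a^{k/2}y-a^k\big)+Q\tanh\theta-\frac{4\pi}{L}\,y^{q}\cosh\theta\Big\},
\end{equation}
where $1\le p\le 6$, $k=7-p$ and $q=2(k+1)/k$. The quantity $E$ is the ADM energy, and $a$ is the \emph{conformal radius} of the bubble, defined in \eqref{radius}. For a static bubble $a$ is the usual parameter $\rho_0$. Smooth data give equality if and only if they describe a static bubble. If the metric is allowed to be only Lipschitz at the bubble, still without conical defect, equality is attained for every $a$. The curve $\cE(a)$ thus replaces the mass curve of \cite{LRWW} by the true minimum over an infinite dimensional space of data.

The proof multiplies the Hamiltonian constraint by a weight that turns it into a divergence plus nonnegative terms. The weight is an algebraic function of the data, suggested by applying a Harrison transformation \cite{Harrison} off shell. The boundary terms have the form of the off-shell black hole free energy of Whiting and York \cite{WY}. We estimate them using the harmonic conformal class of Bray and Jauregui \cite{Bray,BJ,J} and the Riemannian Penrose inequality \cite{Bray,BL,BZ}.

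Section 2 constructs the data that saturate \eqref{main} and finds the shape of $\cE$. Section 3 defines the general data and derives the bound. Section 4 gives its consequences for stability and for tachyon condensation. A geometric inequality used in section 3 is proved in section 5. Section 6 treats other theories, and we conclude in section 7.

\section{Interpolating data}

Let $\Omega$ be the volume of the unit sphere $S^{k+1}$. The brane directions $x^1,\dots,x^p$ form a torus of volume $V_p$, and $x^1$ has period $L$. We measure energy in units of $\Omega V_p/2\kappa^2$ and take $Q\ge0$. Consider time symmetric data of the form
\begin{equation}\label{family}
\begin{gathered}
g=H^{\frac{p+1}{8}}\,\hat h+H^{-\frac k8}\Big(v^2(dx^1)^2+\sum_{i=2}^p(dx^i)^2\Big),\qquad e^{2\phi}=H^{\frac{3-p}{2}},\\
F_{8-p}=Q\,{\rm Vol}(S^{k+1}),\qquad H=H(v)\equiv\cosh^2\theta-v^2\sinh^2\theta ,
\end{gathered}
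\end{equation}
where $g$ is the spatial metric in the Einstein frame. In the static bubble of \cite{LRWW}, $\hat h$ is the spatial Schwarzschild metric outside its horizon and $v$ is the Schwarzschild lapse. We instead cut the Schwarzschild metric at an arbitrary sphere:
\begin{equation}\label{seed}
\hat h=u^{4/k}\big(dr^2+r^2d\Omega_{k+1}^2\big),\qquad u=1+\Big(\frac2\gamma-1\Big)\frac{a^k}{4r^k},\qquad v=\frac1u\Big(1-\frac{a^k}{4r^k}\Big),
\end{equation}
with $4r^k\ge a^k$ and $\gamma>0$. The metric $\hat h$ is scalar flat and $v$ is $\hat h$-harmonic. The boundary has $\hat h$-area radius $\rho_0$, where $a^k=\gamma^2\rho_0^k$, and there $|\nabla v|=k\gamma/2\rho_0$. We set
\begin{equation}\label{QL}
Q=k\gamma\rho_0^k\sinh\theta\cosh\theta,\qquad L=\frac{4\pi\rho_0\cosh\theta}{k\gamma}.
\end{equation}
The second relation removes the conical defect. We show in section 3 that the first makes \eqref{family} a solution of the constraints, with energy $\cE(a)$.

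For $\gamma=1$ these data are the static bubble. For $\gamma\ne1$ the boundary sphere is not minimal, and $g$ is Lipschitz but not smooth at the bubble.

We now carry out the maximization in \eqref{main}. At fixed $y$ the expression is strictly concave in $\theta\ge0$, with its maximum at
\begin{equation}\label{thetaeq}
Q=\frac{4\pi}{L}\,y^q\sinh\theta\cosh^2\theta .
\end{equation}
The derivative with respect to $y$ is then $2(k+1)\big(a^{k/2}-\frac{4\pi}{kL}y^{q-1}\cosh\theta\big)$. If $Q>0$, then $\theta$ decreases from $\infty$ to $0$ as $y$ increases, and
\[
y^{q-1}\cosh\theta\ \propto\ (\sinh\theta)^{-\frac{k+2}{2k+2}}(\cosh\theta)^{-\frac1{k+1}}
\]
increases from $0$ to $\infty$. The same quantity increases from $0$ to $\infty$ if $Q=0$, when $\theta=0$. So the maximum is attained at a single point, which depends smoothly on $a$. With $y^2=\rho_0^k$ and $\gamma=a^{k/2}/y$, the two conditions for the maximum are exactly \eqref{QL}. Hence there is one member of the family for each $(a,Q,L)$, and
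\begin{equation}\label{param}
\cE=\gamma\rho_0^k\big[k+2-(k+1)\gamma+k\sinh^2\theta\big],\qquad
\frac{d\cE}{d(a^{k/2})}=2(k+1)\,y\,(1-\gamma).
\end{equation}
As $a\to0$ we have $y\to0$ and $\cE\to Q$. As $a\to\infty$ we have $y/a^{k/2}\to0$ and $\cE\to-\infty$. The family therefore interpolates between the extremal energy and arbitrarily negative energy, and its critical points are the static bubbles.

Eliminating $\rho_0$ from \eqref{QL} gives
\begin{equation}\label{Ctheta}
\frac{Q}{L^k}=\gamma^{k+1}C(\theta),\qquad C(\theta)=\frac{k^{k+1}}{(4\pi)^k}\,\frac{\sinh\theta}{\cosh^{k-1}\theta},
\end{equation}
where $C$ is the function introduced in \cite{LRWW}. For $Q>0$, $\cE$ increases with $a$ precisely where $C(\theta)>Q/L^k$.

For $p\le4$, $C$ vanishes at $0$ and at $\infty$ and has a single maximum $C_{\max}$, at $\sinh^2\theta=1/(5-p)$. If $0<Q/L^k<C_{\max}$, there are two static bubbles, with radii $a_-<a_+$, angles $\theta_->\theta_+$ and energies
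\begin{equation}\label{Epm}
E_\pm=a_\pm^k\big(1+k\sinh^2\theta_\pm\big).
\end{equation}
The function $\cE$ strictly decreases from $Q$ to $E_-$ on $(0,a_-]$, strictly increases to $E_+$ on $[a_-,a_+]$, and then strictly decreases to $-\infty$.

\section{Initial data analysis}

We consider bosonic initial data of type IIA or IIB supergravity that are invariant under the torus $T^p$. The action is free except at the bubble, where the $x^1$ circle shrinks. The orbit space $M$ is a connected complete manifold of dimension $n=k+2$ with one end. Its boundary $\Sigma$, the bubble, is compact and nonempty, and need not be connected. We write
\begin{equation}
g=h+G_{ij}(dx^i+\mathcal A^i)(dx^j+\mathcal A^j),\qquad N^2=G_{11},\qquad V=\sqrt{\det G}=Ne^{(p-1)\sigma},
\end{equation}
and omit $\sigma$ when $p=1$. Let $\bar F$ be the horizontal part of $F_{8-p}$, and let $\nu$ be the unit normal of $\Sigma$ pointing into $M$. We call the data \emph{admissible} if the following conditions hold.
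\begin{itemize}
\item The constraints are satisfied and the slice is maximal, $\tr K=0$.
\item The fields $h,N,\sigma,\phi,\bar F$ are smooth up to $\Sigma$, where $N=0$ and $\partial_\nu N=2\pi/L$.
\item For some $\tau\in(k/2,k)$, the fields $h-\delta$, $G-\delta$ and $\phi$ lie in the weighted H\"older space $C^{2,\alpha}_{-\tau}$. All momenta and field strengths are $O(r^{-\tau-1})$.
\end{itemize}
Data that are smooth in nine dimensions satisfy the second condition. For them $h$ is also even in the distance to $\Sigma$, so $\Sigma$ is totally geodesic. The energy and the charge are
\begin{equation}\label{ADM}
E=\frac1\Omega\oint_\infty\big(\partial_jh_{ij}-\partial_ih_{jj}-2\partial_i\ln V\big)dS^i,\qquad Q=\frac1\Omega\oint_\infty\bar F .
\end{equation}

\paragraph{The constraint.}
Let $\cF^b$ be the curvatures $d\mathcal A^i$ in an orthonormal frame of the fibre, and normalize forms so that $|e^1\wedge\dots\wedge e^j|=1$. The KK reduction formula is
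\[
R_g=R_h-2\Delta\ln V-|d\ln V|^2-\tfrac14\tr(G^{-1}dG)^2-\tfrac12\textstyle\sum_b|\cF^b|^2 .
\]
Writing $G=N^2(dx^1+\chi_idx^i)^2+G'$ shows that $\frac14\tr(G^{-1}dG)^2\ge|d\ln N|^2+(p-1)|d\sigma|^2$. With $c=(p-3)/4$, the Hamiltonian constraint therefore reads
\begin{equation}\label{ham}
R_h-2\Delta\ln V-|d\ln V|^2-|d\ln N|^2-(p-1)|d\sigma|^2-\tfrac12|d\phi|^2-\tfrac12e^{2c\phi}|\bar F|^2=\cR ,
\end{equation}
where $\cR$ is a sum of squares. It contains $|K|^2$, the dilaton momentum, the gradients of the other moduli and all the other field strengths.

The form $\bar F$ need not be closed. We regard electric RR fields as the spatial parts of their duals, so that each spatial form $F_j$ enters the constraint as $\frac12e^{(5-j)\phi/2}|F_j|^2$. The horizontal part of $dF_{8-p}=\pm\mathcal H\wedge F_{6-p}$, where $\mathcal H$ is the NS three-form, is
\[
d\bar F=-\textstyle\sum_b\cF^b\wedge F_{(b)}\pm(\mathcal H\wedge F_{6-p})_{\rm hor}.
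\]
Here $F_{(b)}$ are the components of $F_{8-p}$ with one vertical leg. On the other hand,
\[
\cR\ge\tfrac12\textstyle\sum_b\big(|\cF^b|^2+e^{2c\phi}|F_{(b)}|^2\big)+\tfrac12e^{-\phi}|\mathcal H|^2+\tfrac12e^{(p-1)\phi/2}|F_{6-p}|^2 .
\]
Each wedge product above is a top form on $M$, so its norm is at most the product of the norms of its factors. It follows that
\begin{equation}\label{bps}
\cR\ge e^{c\phi}|d\bar F| .
\end{equation}

\paragraph{The conformal radius.}
By \eqref{ham}, $R_h\ge2\Delta\ln V+|d\ln V|^2$. For $\xi$ compactly supported in the interior of $M$, integration by parts gives $\int R_h\xi^2\ge-4\int|d\xi|^2$. Since $2q>4$, the conformal Laplacian $-2q\Delta+R_h$ is coercive under Dirichlet conditions. The Fredholm alternative and the maximum principle then give, for each smooth $f\ge0$ on $\Sigma$, a unique solution of
\[
-2q\Delta u_f+R_hu_f=0,\qquad u_f|_\Sigma=f,\qquad u_f\to1\ \text{at infinity},
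\]
and it is positive in the interior. Let $\Phi=u_0$. By the Hopf lemma $\partial_\nu\Phi>0$. We define the conformal radius $a$ by
\begin{equation}\label{radius}
s\equiv a^{k/2}=\frac2k\left(\frac1\Omega\int_\Sigma(\partial_\nu\Phi)^{q'}\right)^{1/q'},\qquad q'=\frac{q}{q-1}=\frac{2(k+1)}{k+2}.
\end{equation}
Under $h\to u^{4/k}h$ with $u\to1$ at infinity, $\partial_\nu\Phi$ is multiplied by $u^{-(k+2)/k}$ and the area element by $u^q$. So $a$ depends only on the conformal class. For the flat exterior of a ball of radius $r_0$ one finds $a^k=4r_0^k$, in agreement with \eqref{seed}. Up to normalization, $-a^k$ is the mass that Bray and Jauregui \cite{BJ} assign to the zero area singularity of $\Phi^{4/k}h$.

For a scalar flat metric let
\[
m=\frac1{(k+1)\Omega}\oint_\infty(\partial_jh_{ij}-\partial_ih_{jj})\,dS^i ,
\]
so that $m=\rho_0^k$ for a Schwarzschild metric of horizon radius $\rho_0$. Let $m_f$ be the mass of $u_f^{4/k}h$. Then $m_f-m_0=-\frac4{k\Omega}\oint_\infty\partial_r(u_f-\Phi)$. As in \cite{BJ,J}, Green's identity and H\"older's inequality give
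\begin{equation}\label{holder}
m_f=m_0+\frac4{k\Omega}\int_\Sigma f\,\partial_\nu\Phi\ \le\ m_0+2sy,\qquad \Omega y^q\equiv\int_\Sigma f^q ,
\end{equation}
with equality exactly when $f\propto(\partial_\nu\Phi)^{q'-1}$. So for each $y>0$ there is a scalar flat metric $\hat h$ conformal to $h$ with
\begin{equation}\label{hhat}
m(\hat h)=m_0+2sy,\qquad |\Sigma|_{\hat h}=\Omega y^q .
\end{equation}
In section 5 we prove that
\begin{equation}\label{zas}
m_0\ge-s^2 ,
\end{equation}
with equality only if $h$ is conformal to the flat exterior of a round ball.

\paragraph{A divergence identity.}
Fix $y>0$ and $\theta\ge0$, and write $h=e^{2\omega}\hat h$ with $\hat h$ as in \eqref{hhat}. For the rest of this section, norms and derivatives refer to $\hat h$. Let $B$ be the vector field dual to $\bar F$, and put
\begin{equation}
\begin{aligned}
X&=\ln N+\tfrac12\big(k\omega+(p-1)\sigma\big),&\qquad z&=k\omega-c\phi,\\
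Y&=\ln N+(k+1)\omega+(p-1)\sigma,&\qquad D&=2Y-2X-z .
\end{aligned}
\end{equation}
On triples $\bx=(\omega,\sigma,\phi)$ we use the positive quadratic form
\[
\|\bx\|^2=\tfrac12\big(k\omega+(p-1)\sigma\big)^2+k\omega^2+(p-1)\sigma^2+\tfrac12\phi^2 .
\]
We have $e^{2\omega}R_h=-2(k+1)\Delta\omega-k(k+1)|d\omega|^2$ and $e^{2\omega}\Delta_h=\Delta+k\nabla\omega\cdot\nabla$. Equations \eqref{ham} and \eqref{bps} become
\begin{equation}\label{ham2}
e^{2\omega}\cR=-2\Delta Y-\cQ-\tfrac12e^{-2z}|B|^2,\qquad e^{2\omega}\cR\ge e^{-z}|\dv B| ,
\end{equation}
where $\cQ=2|dX|^2+\|d\bx\|^2$. The vector $\bfe=\big(\frac{p+1}{16},-\frac k{16},-c\big)$ satisfies $\langle\bfe,\bx\rangle=z/2$ and $\|\bfe\|^2=1/2$, because $k+p+1=8$ and $k(p+1)+(p-3)^2=16$. Therefore
\begin{equation}\label{Qsplit}
\cQ=2|dX|^2+\tfrac12|dz|^2+\|d(\bx-z\bfe)\|^2 .
\end{equation}

We now choose the weight. With $H(v)$ as in \eqref{family}, the function $vH^{-3/2}$ is an increasing diffeomorphism from $[0,\coth\theta)$ onto $[0,\infty)$. So we can define functions $v,w,W,A$ on $M$ by
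\begin{equation}\label{weight}
\frac{v}{H^{3/2}}=Ne^{-\omega-z},\qquad w=Ne^{-\omega}H^{1/2},\qquad W=we^{-z}=\frac vH,\qquad A=\frac{v^2}{H}\tanh\theta .
\end{equation}
Differentiating, we find
\[
d\ln W=\frac{\cosh^2\theta+v^2\sinh^2\theta}{vH}\,dv,\qquad \frac{dA}{W}=\frac{2\sinh\theta\cosh\theta}{H}\,dv ,
\]
and hence
\begin{equation}\label{harrison}
|d\ln W|^2=|d\ln v|^2+W^{-2}|dA|^2 .
\end{equation}
Let $\lambda=\ln w$ and $\zeta=z-\ln H+D/2$. From \eqref{weight} and $2X-D-z=2\ln N-2\omega$ we get
\begin{equation}\label{pm}
\ln v=\lambda+\tfrac12D-\zeta,\qquad 2X-\lambda=\lambda+\tfrac12D+\zeta .
\end{equation}
Since $2Y=2X+z+D$ and $\ln W=\lambda-z$, completing squares gives
\[
2|dX|^2+\tfrac12|dz|^2-2\,d\lambda\cdot dY=\tfrac12|d(2X-\lambda)|^2+\tfrac12|d\ln W|^2-|d\lambda|^2-d\lambda\cdot dD .
\]
When \eqref{harrison} and \eqref{pm} are inserted on the right, all terms containing $d\lambda$ cancel. With \eqref{Qsplit} this leaves
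\begin{equation}\label{squares}
\cQ-2\,d\lambda\cdot dY=\cP+\frac{|dA|^2}{2W^2},\qquad \cP=\|d(\bx-z\bfe)\|^2+\tfrac14|dD|^2+|d\zeta|^2 .
\end{equation}
Multiplying the first equation of \eqref{ham2} by $w$, we arrive at
\begin{equation}\label{identity}
-\dv\big(2w\nabla Y+AB\big)=\big(we^{2\omega}\cR-A\dv B\big)+w\cP+\frac{W^2}{2w}\Big|B-\frac{w}{W^2}\nabla A\Big|^2 .
\end{equation}
Now $A=we^{-z}v\tanh\theta$ and $v\tanh\theta<1$. By the inequality in \eqref{ham2}, the first bracket on the right is at least $(1-v\tanh\theta)we^{2\omega}\cR$. So all three terms on the right are nonnegative. Let $\Omega I$ be the integral of their sum.

It remains to evaluate the boundary terms. At infinity $w$ and $A$ tend to $1$ and $\tanh\theta$, with errors $O(r^{-\tau})$ that do not contribute because $2\tau>k$. By \eqref{ADM},
\[
\Omega E=(k+1)\,\Omega\,m(\hat h)-2\oint_\infty\partial_rY .
\]
On $\Sigma$ we have $A=0$ and $H=\cosh^2\theta$. Only the term $\ln N$ of $Y$ contributes there, and the condition on $N$ gives $w\,\partial_\nu Y\to(2\pi/L)\cosh\theta$. Integrating \eqref{identity} and using \eqref{hhat}, we obtain
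\begin{equation}
E=(k+1)(m_0+2sy)+Q\tanh\theta-\frac{4\pi}{L}y^q\cosh\theta+I .
\end{equation}
We take $y$ and $\theta$ at the maximum in \eqref{main}. Then
\begin{equation}\label{deficit}
E-\cE(a)=(k+1)(m_0+s^2)+I ,
\end{equation}
and \eqref{main} follows from \eqref{zas} and $I\ge0$.

\paragraph{The cases of equality.}
For the data of section 2 we have $\bx=\bfe\ln H$, $z=\ln H$, $D=\zeta=0$, $w=v$, $X=\ln v$ and $Y=\ln v+\frac12\ln H$. The first relation in \eqref{QL} says that $B=2\sinh\theta\cosh\theta\,\nabla v=wW^{-2}\nabla A$. Since $v$ is harmonic,
\[
-2\Delta Y-\cQ-\tfrac12e^{-2z}|B|^2=\frac{2\sinh^2\theta\,|dv|^2}{H^2}\big(H+v^2\sinh^2\theta-\cosh^2\theta\big)=0 .
\]
Thus the Hamiltonian constraint holds, and the other constraints are trivially satisfied. Both terms on the right of \eqref{deficit} vanish, so these data have $E=\cE(a)$.

Conversely, suppose that $E=\cE(a)$. Equality in \eqref{zas} and in \eqref{holder} shows that $\hat h$ is the metric \eqref{seed}. From $I=0$ we get $\cR=0$, so the momenta and all the remaining field strengths vanish, $G$ is diagonal and $\dv B=0$. Next, $\cP=0$ and the conditions at infinity give $\bx=z\bfe$ and $z=\ln H$. By \eqref{weight}, the metric and the dilaton then have the form \eqref{family}. Finally, $B=2\sinh\theta\cosh\theta\,\nabla v$, so $v$ is harmonic if $\theta>0$. If $\theta=0$, the same follows from \eqref{ham2}. Hence $v$ is the function in \eqref{seed}.

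We conclude that equality holds in \eqref{main} exactly for the data of section 2. Among these, only the static bubbles are smooth in nine dimensions.

\section{Physical interpretation of the bound}

Let $p\le4$ and fix $Q$ and $L$ with $0<Q/L^k<C_{\max}$. By a path we mean a one-parameter family of admissible data along which $h$ varies continuously in $C^{2,\alpha}_{-\tau}$, up to the boundary. By elliptic estimates, $\Phi$ and hence $a$ are continuous along a path. The bound and the shape of $\cE$ then give three statements.

\begin{itemize}
\item[(i)] \emph{All admissible data with $a\le a_+$ have $E\ge E_-$, with equality only for the small static bubble.} The reason is that $a_-$ is the only minimum of $\cE$ on $(0,a_+]$. The data need not be close to the static solution, or even have the same topology.

\item[(ii)] \emph{The barrier has height exactly $E_+-E_-$.} By (i), a path from the small static bubble to data with $E<E_-$ must cross $a=a_+$. There $E\ge E_+$, with equality only for the large static bubble. Conversely, the smooth family of \cite{LRWW} leads from the small bubble to arbitrarily negative energy and never exceeds $E_+$. So no non-spherical deformation, and no excitation of the other fields, lowers the barrier.

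\item[(iii)] \emph{Data with $E<E_+$ and $a<a_+$ are trapped.} The quantities $E$, $Q$ and $L$ are conserved. So for as long as the evolution is described by a path of admissible slices, $a$ stays below $a_+$, and \eqref{deficit} gives
\begin{equation}
\big(\cE(a)-E_-\big)+I\le E-E_- .
\end{equation}
Since $C'(\theta_-)\ne0$, equations \eqref{param} and \eqref{Ctheta} give $\cE''(a_-)>0$. Hence $a-a_-=O(\sqrt{E-E_-})$ as $E\to E_-$, uniformly in time. The integral $I$, which includes the weighted kinetic energy of all the fields, never exceeds $E-E_-$.
\end{itemize}

There is a single static bubble when $p=6$, when $p=5$ and $Q/L^2<1/2\pi^2$, and when $Q=0$. In these cases $\cE$ rises from $Q$ to the energy of that bubble and then falls. Every bubble of smaller conformal radius thus obeys the BPS inequality $E>Q$, although the fermions are antiperiodic. For $Q=0$, equations \eqref{QL} and \eqref{param} show that negative energy requires
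\begin{equation}
a>\Big(\frac{k+2}{k+1}\Big)^{\frac{k+2}{k}}\,\frac{kL}{4\pi}.
\end{equation}

As a check, take $k=1$, $Q=0$ and $\ell=L/4\pi$, for which $\cE=3a^{2/3}\ell^{1/3}-2a$. The data of \cite{BH},
\[
U(dx^1)^2+\frac{d\rho^2}{U}+\rho^2d\Omega_2^2,\qquad U=\Big(1-\frac{\rho_1}\rho\Big)\Big(1-\frac{\rho_2}\rho\Big),\qquad \rho_1>\rho_2,
\]
have $a=\rho_1-\rho_2$, $\ell=\rho_1^2/a$ and $E=\rho_1+\rho_2=2\sqrt{a\ell}-a$. For them \eqref{main} is the inequality of arithmetic and geometric means, with equality at the static bubble $a=\ell$. On this family the bound of \cite{AKK} reads $E\ge a+a\ln(\ell/a)$ (see \cite{Dirac}), which is strictly weaker for $a\neq\ell$.

We turn to the bubbles produced by tachyon condensation, again for $p\le4$. A black D$p$-brane with parameters $\rho_b,\theta_b$ has energy $E_b=\rho_b^k(k+1+k\sinh^2\theta_b)$ and charge $Q=k\rho_b^k\sinh\theta_b\cosh\theta_b$. Comparing with \eqref{Epm},
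\begin{equation}\label{ratios}
\frac{E_b}{Q}=\frac{(k+1)\coth\theta_b-\tanh\theta_b}{k},\qquad
\frac{E_+}{Q}=\frac{\coth\theta_++(k-1)\tanh\theta_+}{k}.
\end{equation}
The circle reaches the string scale at the horizon only for large $\theta_b$ \cite{LRWW}, where $E_b/Q\to1$. On the other hand, $E_+>Q$ exactly when $\tanh\theta_+<1/(k-1)$, that is, when
\begin{equation}
\frac{Q}{L^k}<C_*\equiv\frac{k^{(k-2)/2}}{(k-1)^{(k-1)/2}}\;C_{\max}.
\end{equation}
In this range a brane that is close enough to extremality has $E_b<E_+$. Suppose that the product of the condensation, radiation included, is described by admissible data with $a<a_+$. Then (iii) applies, whatever the shape of the bubble and however the excess energy is distributed. Which side of $a_+$ the product lies on is decided at the string scale, and our argument does not determine it.

Equation \eqref{ratios} also corrects one step of \cite{LRWW}. For $p<3$ it was proposed there that the brane first decays into the large static bubble, with $\theta_+\sim e^{(p-3)\theta_b/2}\ll1$. In that regime $E_+/E_b\approx1/(k\theta_+)\gg1$, so energy conservation forbids this step.

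\section{Origin of the mass inequality}

It remains to prove \eqref{zas}. This is the zero area singularity inequality proposed by Bray. Bray and Jauregui \cite{BJ} derived it from the Penrose inequality, assuming their conformal conjecture. Robbins \cite{Robbins} proved it for connected $\Sigma$ in three dimensions, and Kumar \cite{Kumar} proved the conformal conjecture under a boundedness assumption. We need it without these restrictions. We follow the reduction of \cite{BJ}, and replace the conjecture by an approximate version obtained from a fixed point theorem.

In this section $n=k+2\ge3$ is arbitrary. By conformal invariance we may take $h$ scalar flat, so that $u_f$ is harmonic. We use the Riemannian Penrose inequality in the following form. In a smooth asymptotically flat manifold with $R\ge0$, let $S$ be a compact, locally area minimizing boundary that is its own outermost enclosure of least area. Then
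\begin{equation}\label{penrose}
m\ge(|S|/\Omega)^{2/q}.
\end{equation}
This is due to Bray \cite{Bray} for $n=3$, to Bray and Lee \cite{BL} for $n\le7$, and to Bi and Zhu \cite[Theorem 1.2]{BZ} for all $n$, where $S$ may be singular. Among the D$p$-branes, only $p=1$ needs the last result. Our aim is to find $f$ such that, in the metric $u_f^{4/k}h$, the outermost least area enclosure of $\Sigma$ avoids $\Sigma$ and has almost the same area as $\Sigma$.

\paragraph{A variational problem.}
Fix $0<\epsilon<\frac12$. For continuous $f>0$, and for $\psi\in BV(M;[0,1])$ of bounded support, let
\begin{equation}
J_\epsilon(\psi)=\int_{M\setminus\Sigma}u_f^q\,|d\psi|+(1-\epsilon)\int_\Sigma f^q(1-\psi),
\end{equation}
where the second term contains the trace of $\psi$. If $\psi$ is the indicator function of a set $U$, then $J_0$ is the area, in the metric $u_f^{4/k}h$, of the enclosure of $\Sigma$ determined by $U$. We use standard facts about $BV$ functions and minimizing boundaries from \cite{AFP,Giusti}.

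Large coordinate spheres are mean convex, uniformly for bounded $f$, so we may restrict $\psi$ to a fixed compact set. Extending $\psi$ by $1$ to a collar behind $\Sigma$ shows that $J_0$ is lower semicontinuous in $L^1$. So both terms of
\begin{equation}\label{split}
J_\epsilon=(1-\epsilon)J_0+\epsilon\int_{M\setminus\Sigma}u_f^q|d\psi|
\end{equation}
are lower semicontinuous, and the minimizers of $J_\epsilon$ form a nonempty convex set $\Psi(f)$.

Suppose that $f_j\to f$ uniformly and $\psi_j\in\Psi(f_j)$. A subsequence converges in $L^1$ to some $\psi\in\Psi(f)$, and the minimum values converge. Each term of \eqref{split} must then converge separately. Hence $\psi_j\to\psi$ strictly in $BV$, and the traces converge in $L^1(\Sigma)$ \cite[Theorem 3.88]{AFP}.

\paragraph{The fixed point.}
Let $\mathsf H=\dv_\Sigma\nu$ be the mean curvature of $\Sigma$, and fix $\Lambda>0$ with $q\Lambda>\max\mathsf H$. In the metric $u^{4/k}h$ the mean curvature has the sign of $\mathsf Hu+q\,\partial_\nu u$. It is therefore negative wherever $\partial_\nu u=-\Lambda u$.

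Take constants $b\ge1$ and $\mu\ge\Lambda$, and write $f_b=\min(f,b)$. Let $\Gamma(f)$ be the set of boundary values of the harmonic functions $\tilde u$ that tend to $1$ at infinity and satisfy
\begin{equation}
-\partial_\nu\tilde u+\mu\tilde u=(\mu+\Lambda-\mu\psi)f_b\quad\text{on }\Sigma,\qquad\text{for some }\psi\in\Psi(f).
\end{equation}
The right side lies between $0$ and $2\mu b$. The maximum principle gives $\delta_\mu\le\tilde u\le2b$ with $\delta_\mu>0$ independent of $f$, and elliptic estimates give a uniform H\"older bound. So $\Gamma$ maps the closed convex set $\{\delta_\mu\le f\le2b\}\subset C^0(\Sigma)$ into a compact subset of itself. Its values are nonempty and convex, and its graph is closed by the convergence of traces. The theorem of Bohnenblust and Karlin \cite{BK} states that such a map has a fixed point $f\in\Gamma(f)$. For this $f$, the function $u=u_f$ satisfies
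\begin{equation}\label{fixed}
\partial_\nu u=\mu(f-f_b)+(\mu\psi-\Lambda)f_b,\qquad\psi\in\Psi(f).
\end{equation}

Unions of minimizing sets of $J_0$ are minimizing, so there is a largest one, $U_*$. Let $S$ be the corresponding enclosure, and $|S|=\min J_0$ its area.

\paragraph{The area of $S$.}
By Green's identity, $\int_\Sigma\partial_\nu u=\int_\Sigma(1-f)\partial_\nu\Phi\le\int_\Sigma\partial_\nu\Phi$. Integrating \eqref{fixed} gives
\[
\mu\int_\Sigma\psi f_b\le\int_\Sigma\partial_\nu\Phi+\Lambda b|\Sigma| .
\]
Since $f\le2f_b\le 2b$, for each $b$ we can choose $\mu$ so large that $\int_\Sigma\psi f^q\le\epsilon$. Then
\begin{equation}\label{area}
|S|\ge J_\epsilon(\psi)\ge(1-\epsilon)\big(\|f\|_q^q-\epsilon\big).
\end{equation}

Next we bound $f$. In this paragraph $C$ denotes constants independent of $b$, $\mu$ and $\epsilon$. By \eqref{fixed}, $-\partial_\nu u\le\Lambda f$. The Neumann kernel is $O({\rm dist}^{2-n})$, so comparison gives $\sup f\le1+C\|f\|_j$ for a fixed $j>\max(n-1,q)$. Interpolating between $L^q$ and $L^\infty$, we get
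\[
\sup f\le C(1+\|f\|_q).
\]
Also $u\le1+Cr^{-k}\sup f$. A coordinate sphere with $r^k=C(1+\sup f)$ therefore has area at most $C(1+\sup f)^{q/2}$, and this bounds $|S|$. With \eqref{area} we obtain $\|f\|_q^q\le C(1+\|f\|_q)^{q/2}$, and hence $\sup f\le C$. We choose $b$ larger than this last constant from the start. Then $f_b=f$, and \eqref{fixed} becomes
\begin{equation}\label{robin}
\partial_\nu u=(\mu\psi-\Lambda)u .
\end{equation}

\paragraph{$S$ does not touch $\Sigma$.}
First, every minimizing set $U$ of $J_\epsilon$ lies in $U_*$. Indeed,
\[
J_\epsilon(U\cup U_*)+J_\epsilon(U\cap U_*)\le J_\epsilon(U)+J_\epsilon(U_*)
\]
gives $J_\epsilon(U\cup U_*)\le J_\epsilon(U_*)$. Since $J_0-J_\epsilon$ does not increase when a set grows, $U\cup U_*$ minimizes $J_0$ and so equals $U_*$.

Suppose now that $x\in S\cap\Sigma$, and blow up the union of $U_*$ and the collar at $x$. As $u$ is continuous, a limit minimizes perimeter among sets containing a half-space. A half-space is itself minimizing, so the limit is minimizing without this constraint. The origin lies on its boundary, by the density estimate that follows from adding a ball to $U_*$. Its tangent cone there is a minimizing cone containing a half-space, and so equals that half-space. Consequently, along some sequence $t\to0$, the balls $B_t$ about $x$ satisfy
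\begin{equation}\label{density}
|U_*\cap B_t|=o(t^n).
\end{equation}

Let $U$ be any minimizing set of $J_\epsilon$, and put $\mathcal V(t)=|U\cap B_t|$. Inside $B_t$, let $P_1$ be the interior perimeter of $U$ and $P_2$ the area of its trace on $\Sigma$. Comparison with $U\setminus B_t$, and the divergence theorem for the gradient of the distance to $\Sigma$, give for almost all small $t$
\[
P_1\le(1+o(1))\big(\mathcal V'+(1-\epsilon)P_2\big),\qquad P_2\le P_1+\mathcal V'+C\mathcal V .
\]
Because $\epsilon>0$, these imply $P_1+P_2\le C_\epsilon(\mathcal V'+\mathcal V)$. The isoperimetric inequality then gives $(\mathcal V^{1/n})'\ge c_\epsilon>0$ for small $t$, wherever $\mathcal V>0$. So either $\mathcal V(t/2)=0$ or $\mathcal V(t)\ge(c_\epsilon t/2)^n$, with constants independent of $U$.

By \eqref{density}, there is thus a ball about $x$ that all minimizing sets of $J_\epsilon$ avoid. By the coarea formula, almost all superlevel sets of $\psi$ are minimizing, so $\psi=0$ near $x$. Equation \eqref{robin} shows that near $x$ the function $u$ is smooth up to $\Sigma$, and that $\Sigma$ has strictly negative mean curvature in $u^{4/k}h$.

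Push $\Sigma$ slightly into $M$ by a bump centred at $x$. The region swept out is foliated by translates of the bump, which have negative mean curvature. By the divergence theorem for their unit normal, adding this region to $U_*$ strictly lowers $J_0$. This is a contradiction, and so $S\cap\Sigma=\emptyset$.

It follows that $S$ is locally area minimizing in a smooth scalar flat metric, and \eqref{penrose} applies. With $\Omega y^q=\|f\|_q^q$, equations \eqref{holder} and \eqref{area} give
\[
m_0+2sy\ge m_f\ge(|S|/\Omega)^{2/q}\ge y^2-o(1)\qquad(\epsilon\to0),
\]
where we used that $y$ is bounded independently of $\epsilon$. Since $y^2-2sy\ge-s^2$, this proves \eqref{zas}.

\paragraph{Rigidity.}
Suppose that $m_0=-s^2$, and take for $h$ the metric \eqref{hhat} with $y=s$. Then $m(h)=y^2$, and $\partial_\nu\Phi$ is constant on $\Sigma$. Let $\eta$ be a symmetric tensor of compact support in the interior. Let $h_t$ be the scalar flat metric conformal to $h+t\eta$, with conformal factor $1$ on $\Sigma$ and at infinity.

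The area of $\Sigma$ does not change, and $\partial_\nu\Phi_t$ is constant up to $O(t)$. So for $f=1$ the inequality in \eqref{holder} is an equality up to $O(t^2)$. Applying \eqref{zas} to $h_t$,
\[
0\le m_0(t)+s(t)^2=m(h_t)-2s(t)y+s(t)^2+O(t^2)=m(h_t)-m(h)+O(t^2).
\]
Hence $dm(h_t)/dt=0$ at $t=0$. By Green's identity this derivative is $-\frac1{(k+1)\Omega}\int\Phi\,\delta_\eta R$. As $\eta$ is arbitrary, $\nabla^2\Phi=\Phi\,{\rm Ric}$.

Thus $-\Phi^2dt^2+h$ is a static, asymptotically flat vacuum metric with nondegenerate horizon $\Sigma$. The uniqueness theorem for such metrics \cite{BM,GIS}, with the positive mass theorem in dimension $n$ \cite{SY}, shows that it is a Schwarzschild exterior. So $h$ is conformal to the exterior of a round ball, as claimed.

\section{Other theories}

The argument extends to the Lagrangian $R-\frac12|d\phi|^2-\frac12e^{2c\phi}|F_{k+1}|^2$ in $d=p+k+3$ dimensions, for any $p,k\ge1$ and any $c$. Define
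\[
\frac1\cN=\frac{k(p+1)}{2(d-2)}+c^2,\qquad \bfe=\cN\Big(\frac{p+1}{2(d-2)},\,-\frac{k}{2(d-2)},\,-c\Big),
\]
so that $\langle\bfe,\bx\rangle=\cN z/2$ and $\|\bfe\|^2=\cN/2$. In place of \eqref{bps} we assume $\cR\ge\sqrt\cN e^{c\phi}|d\bar F|$. We set $D=2Y-2X-\cN z$ and replace \eqref{weight} by
\[
\frac{v}{H^{1+\cN/2}}=Ne^{-\omega-z},\qquad w=Ne^{-\omega}H^{\cN/2},\qquad A=\sqrt\cN\,\frac{v^2}{H}\tanh\theta .
\]
Then $(2X-\lambda)+\cN\ln v=(1+\cN)\lambda+D$. The same completion of squares gives \eqref{squares} and \eqref{identity}, now with
\[
\cP=\|d(\bx-z\bfe)\|^2+\frac{|dD|^2+\cN\,|d(2X-\lambda-\ln v)|^2}{2(1+\cN)} .
\]
Integration yields
\begin{equation}
E\ge\max_{y>0,\ \theta\ge0}\Big\{(k+1)\big(2a^{k/2}y-a^k\big)+\sqrt\cN\,Q\tanh\theta-\frac{4\pi}{L}y^q\cosh^{\cN}\theta\Big\}.
\end{equation}
The cases of equality are found as before, with $\bx=\bfe\ln H$. Because $\cN k\le k+2$, the quantity $y^{q-1}\cosh^\cN\theta$ again increases with $y$ along the maxima in $\theta$. So the analysis of section 2 applies, with $C(\theta)\propto\sinh\theta\,\cosh^{1-\cN k}\theta$. Statements (i)--(iii) therefore hold for every static bubble with $(\cN k-2)\sinh^2\theta>1$.

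For the M2- and M5-branes $\cN=1$, and the assumption on $\cR$ follows like \eqref{bps} from $dF_7=\pm\frac12F_4\wedge F_4$ and $dF_4=0$. For topological stars, $p=k=1$ and $\cN=3$. The assumption is then a restriction, which holds for instance when the KK magnetic field $\cF$ vanishes. The condition $\sinh^2\theta>1$ is the window $r_B<2r_S$ in which the spherical evolutions of \cite{DMP} are stable.

\section{Conclusion}

We have proved the sharp bound \eqref{main} on the energy of charged KK bubbles and found all the cases of equality. For $p\le4$ and $0<Q/L^{7-p}<C_{\max}$, the local minimum found by Lu, Roy, Wang and Wu in a spherical family is the unique minimum among all admissible data with $a\le a_+$. The large static bubble is the lowest pass out of this region, and data inside it with less energy cannot leave.

These are results of classical supergravity, for maximal slices that are invariant along the brane directions. They do not cover modes with momentum on the torus. The trapping statement controls the conformal radius while such slices exist, and it does not assert global existence or convergence to the static bubble.

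\end{document}
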